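# Quark–lepton complementarity with a correlation matrix fixed by a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conjectures $U_{\rm PMNS}V_{\rm CKM}=U_{\rm bimax}$ and $V_{\rm CKM}U_{\rm PMNS}=U_{\rm bimax}$ both conflict with present data. We replace $U_{\rm bimax}$ by any pattern $W$ that a finite flavor group can fix for Majorana neutrinos. There are 17 sporadic patterns and one infinite series. We test all of them in both products, with arbitrary phases and permutations and without expanding the CKM matrix. For $U_{\rm PMNS}V_{\rm CKM}=W$, every sporadic pattern is excluded but the series survives. This gives a viable relation that requires $|\theta_{23}-45^\circ|>2.6^\circ$ and ties the Dirac phase to the octant. For $V_{\rm CKM}U_{\rm PMNS}=W$, exactly two sporadic patterns survive besides the series: golden ratio mixing and a CP-violating pattern of the Valentiner group.

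## 1 Introduction

The standard model describes quark and lepton mixing but does not connect them. Quark–lepton complementarity is the proposal that the CKM matrix $V$ and the PMNS matrix $U$ combine into something simple. For the angles it reads $\theta_{12}+\theta_{\rm C}=\pi/4$ [1,2]. For the matrices, Minakata and Smirnov [2] pointed out the two possibilities $UV=U_{\rm bimax}$ and $VU=U_{\rm bimax}$.

Li and Ma [3] compared these products to third order in the Wolfenstein parameter, in a fixed phase convention. They preferred the first, which reproduces the angle relation and gives $|U_{e3}|=0.024$. The measured value is 0.15, and the second product now conflicts with the solar angle. One is therefore led to

$$U\Psi V=W \tag{1}$$

or

$$V\Psi U=W, \tag{2}$$

where $\Psi$ is a diagonal phase matrix and the correlation matrix $W$ is some other pattern dictated by a symmetry.

Earlier work follows two routes. The first reconstructs $W$ from data [4,5]. Its latest version, by Sharma and Katoch [6], treats Eq. (2) and compares $W$ with the bimaximal and tribimaximal matrices. The second route starts from selected patterns and corrects them by Cabibbo-sized or free rotations [7–11].

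Closest to the present paper is the work of Ludl and Smirnov [12] and of Smirnov and Xu [13], who derive Eq. (2) from a hidden flavor symmetry. Ref. [13] lists the patterns allowed when both residual groups are $Z_2\times Z_2$, and builds a model on the bimaximal one. Separately, Fonseca and Grimus [14] classified all finite-group patterns for Majorana neutrinos, and compared them with the data without a CKM factor.

Here we decide which patterns of that complete classification can appear in Eq. (1) and which in Eq. (2). To our knowledge this has not been done for either product. The solution found for Eq. (1) and the Valentiner solution of Eq. (2) also appear to be new.

Sections 2 and 3 collect the matrices and the measured angles. Section 4 derives phase-independent inequalities between the angles of $U$, $V$ and $W$. Section 5 applies them to the two products, and Sect. 6 concludes.

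## 2 The mixing matrices and the finite-group patterns

We use the standard parametrization, with $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and $U_{e3}=s_{13}e^{-i\delta}$. The Wolfenstein parameters $\lambda=0.22517$, $A=0.826$, $\bar\rho=0.1576$, $\bar\eta=0.3556$ [15] give

$$V=\begin{pmatrix}0.97431&0.22517&0.00152-0.00344i\\-0.22503-0.00014i&0.97345-0.00003i&0.04188\\0.00795-0.00335i&-0.04115-0.00077i&0.99912\end{pmatrix},\qquad \det V=1. \tag{3}$$

In terms of the left-handed rotations, $V=V_u^\dagger V_d$ and $U=U_l^\dagger U_\nu$. If $U_\nu=V_u$, then $UV=U_l^\dagger V_d$. If $U_l=V_d$, then $VU=V_u^\dagger U_\nu$. In each case $W$ is the mismatch between two bases, which residual symmetries can fix. They fix only the moduli

$$P_{\alpha i}=|W_{\alpha i}|^2\qquad(\alpha=e,\mu,\tau;\ i=1,2,3),$$

and only up to permutations of rows and columns. We use the following theorem.

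**Fonseca–Grimus classification [14].** Let the column basis of $W$ be fixed by a Klein group $G_\nu=Z_2\times Z_2$ and the row basis by an abelian group $G_l$. Suppose that they generate a finite subgroup of $U(3)$ and that $W$ mixes all three families. Then, up to permutations, $P$ is one of 17 sporadic matrices or belongs to the series

$$W_x=\frac1{\sqrt3}\begin{pmatrix}\sqrt2\cos x&1&\sqrt2\sin x\\ \sqrt2\cos(x+120^\circ)&1&\sqrt2\sin(x+120^\circ)\\ \sqrt2\cos(x+240^\circ)&1&\sqrt2\sin(x+240^\circ)\end{pmatrix},\qquad x\in\pi\mathbb Q. \tag{4}$$

The range $-90^\circ<x\le90^\circ$ already covers all row permutations and the exchange of columns 1 and 3. With these permutations included, the group $\Delta(6n^2)$ with $n$ even gives the multiples of $\pi/{\rm lcm}(n,6)$ [16]. Tribimaximal mixing is $x=0$. The sporadic patterns are listed in Table 1.

**Table 1.** The sporadic patterns. Each triple in the last field is a column of $P$, and "cyclic" denotes its three cyclic shifts. Here $\omega=e^{2\pi i/3}$, $g=(1+\sqrt5)/2$, $g'=(1-\sqrt5)/2$ and $b=(-1+i\sqrt7)/2$. No. 6 is bimaximal mixing and No. 9 is golden ratio mixing.

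| No. | $G_l$ | $G_\nu$ | traces $t_i$ | columns of $P$ |
|---|---|---|---|---|
| 1 | (123) | K(1234) | $0,0,0$ | all entries 1/3 |
| 2 | (123) | K(1245) | $g,g',-1$ | (.873, .064, .064), (.127, .436, .436), (0, .5, .5) |
| 3 | (123) | K(1456) | $1,\omega,\omega^2$ | (.667, .167, .167) cyclic |
| 4 | (123) | see text | $g,\omega g,\omega^2g$ | (.873, .064, .064) cyclic |
| 5 | (123) | see text | $g',\omega g',\omega^2g'$ | (.127, .436, .436) cyclic |
| 6 | (1234)(56) | K(1356) | $0,0,-1$ | (.5, .25, .25), (.5, .25, .25), (0, .5, .5) |
| 7 | (1234)(56) | K(1256) | $0,\omega,\omega^2$ | (.5, .25, .25), (.25, .592, .158), (.25, .158, .592) |
| 8 | (1234)(56) | K(1235) | $\omega g,\omega g',\omega^2$ | (.095, .803, .102), (.655, .039, .307), (.25, .158, .592) |
| 9 | (12345) | K(1234) | $0,g',-1$ | (.724, .138, .138), (.276, .362, .362), (0, .5, .5) |
| 10 | (12345) | K(1246) | $g',\omega,\omega^2$ | (.276, .362, .362), (.362, .547, .091), (.362, .091, .547) |
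| 11 | (12345) | K(1236) | $0,\omega g,\omega^2g$ | (.724, .138, .138), (.138, .799, .063), (.138, .063, .799) |
| 12 | K(1234) | K(1235) | – | (.655, .25, .095) cyclic |
| 13 | K(1234) | K(12,35,46) | – | (.5, .25, .25), (.25, .655, .095), (.25, .095, .655) |
| 14 | $Z_3$ | Klein | $1,b,b^*$ | (.667, .167, .167), (.167, .799, .035), (.167, .035, .799) |
| 15 | $Z_4$ | Klein | $0,b,b^*$ | (.5, .25, .25), (.25, .706, .044), (.25, .044, .706) |
| 16 | $Z_7$ | Klein | $1,0,b^*$ | (.664, .204, .132) cyclic |
| 17 | Klein | Klein | – | (.5, .25, .25) cyclic |

The table can be checked by the trace method of Hernandez and Smirnov [17]. In the basis where $G_l$ is diagonal, the involutions of $G_\nu$ are $S_i=2w_iw_i^\dagger-1$, where $w_i$ are the columns of $W$. If $G_l$ is generated by $T$ with distinct eigenvalues $T_\alpha$, then

$$t_i\equiv{\rm tr}(TS_i)=2\sum_\alpha T_\alpha P_{\alpha i}-{\rm tr}\,T,\qquad t_1+t_2+t_3=-{\rm tr}\,T. \tag{5}$$

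Together with $\sum_\alpha P_{\alpha i}=1$, the complex number $t_i$ fixes column $i$ exactly. We take the eigenvalues $(1,e^{2\pi i/m},e^{-2\pi i/m})$ for order $m=3,4,5$, and $e^{2\pi ik/7}$ with $k=1,2,4$ for order 7. If $G_l$ is a Klein group with involutions $S'_\alpha$, then $4P_{\alpha i}=1+{\rm tr}(S'_\alpha S_i)$.

Nos. 1–13 occur in the Valentiner group $\Sigma(360\times3)$, the triple cover of $A_6$ (see also [18]). The table gives the images of the residual groups in $A_6$. K($abcd$) is the Klein group on four letters, and K($ab,cd,ef$) is generated by $(ab)(cd)$ and $(ab)(ef)$.

An element covering a permutation of order 2, 3 or 4 has trace $-1$, $0$ or $1$, times a power of $\omega$. The two classes of 5-cycles give $g$ and $g'$ in the same way. Multiplying the permutations gives the orders, and the sum in Eq. (5) then fixes the traces up to a relabelling of rows and columns. Nos. 4 and 5 come from K(14,25,36) and K(14,26,35). These are interchanged by (56), which also interchanges the two classes of 5-cycles.

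Nos. 14–17 are the four patterns of $PSL(2,7)$ [19]. The 17 matrices are inequivalent and none lies in the series, so by the classification they are all the sporadic ones.

The moduli determine a $3\times3$ unitary matrix up to rephasing and complex conjugation. For a representative $W$, Eqs. (1) and (2) therefore say that, up to rephasing,

$$U=W\Phi V^\dagger\quad\text{or}\quad U=V^\dagger\Phi W,\qquad \Phi={\rm diag}(e^{i\psi_1},e^{i\psi_2},e^{i\psi_3}). \tag{6}$$

Since $\Phi$ is arbitrary, nothing below depends on a phase convention.

## 3 The mixing angles of quarks and leptons

For the leptons we use NuFIT 7.0 [20], which includes the 2026 JUNO data [21]. The union of its $3\sigma$ ranges, over both mass orderings and both analysis variants, is

$$32.40^\circ\le\theta_{12}\le34.52^\circ,\qquad 8.26^\circ\le\theta_{13}\le8.92^\circ,\qquad 41.60^\circ\le\theta_{23}\le50.00^\circ. \tag{7}$$

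We call a pattern *viable* for Eq. (1) or (2) if, for some phases, the three angles of $U$ satisfy Eq. (7). No condition is placed on $\delta$, and the running of the lepton mixing is neglected. Without a CKM factor even the series fails, because it has $\sin^2\theta_{12}\ge1/3$.

Write $\Theta_{\alpha i}=\arcsin|U_{\alpha i}|$, so that $\Theta_{e3}=\theta_{13}$. Equation (7) gives

$$\Theta_{e1}\ge54.48^\circ,\quad \Theta_{e2}\ge31.96^\circ,\quad \Theta_{\mu3}\ge40.98^\circ,\quad 39.42^\circ\le\Theta_{\tau3}\le47.74^\circ,\quad \Theta_{\tau1}\le31.09^\circ. \tag{8}$$

The last bound uses $|U_{\tau1}|\le s_{12}s_{23}+c_{12}c_{23}s_{13}$. We also need

$$|U_{e1}|\ge0.8139,\quad |U_{e2}|\le0.5609,\quad 0.1436\le|U_{e3}|\le0.1551,\quad |U_{\mu3}|,|U_{\tau3}|\ge0.6350. \tag{9}$$

For the quarks define $\cos\kappa=|V_{ud}|$ and $\cos\gamma=|V_{tb}|$. The central values are $\kappa=13.0^\circ$ and $\gamma=2.41^\circ$. All exclusions below use only

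$$\kappa\le13.2^\circ,\qquad\gamma\le2.6^\circ,\qquad|V_{td}|\le0.010,\qquad|V_{cd}|\ge0.222. \tag{10}$$

Each of these limits is more than $3\sigma$ from the central value. The explicit solutions use Eq. (3).

The Dirac phase is obtained from (see, e.g., [22])

$$\delta=\arg\frac{U_{e1}U_{e2}U_{\mu3}U_{\tau3}}{U_{e3}\det U}. \tag{11}$$

The right side is rephasing invariant and equals $\delta$ in the standard parametrization.

## 4 The inequalities between the mixing angles

For unit vectors $u,w\in\mathbb C^3$, let $|u|$ and $|w|$ be the vectors of their moduli. These are points on the real unit sphere. Their great-circle distance obeys

$$d(u,w)=\arccos\sum_k|u_k||w_k|\ \le\ \arccos|u^\dagger w|. \tag{12}$$

Two points cannot differ in latitude by more than their distance. Hence, for every real unit vector $n$,

$$\big|\arcsin(n\cdot|u|)-\arcsin(n\cdot|w|)\big|\le d(u,w). \tag{13}$$

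*Case 1:* $U\Psi V=W$.

Here $U^\dagger W=\Psi V$, so the columns $u_i$ of $U$ and $w_i$ of $W$ satisfy

$$d(u_1,w_1)\le\kappa,\qquad d(u_3,w_3)\le\gamma. \tag{14}$$

Taking $n$ along the coordinate axes and using Eqs. (7), (8) and (10), we obtain

$$P_{e1}\ge0.435,\qquad 0.009\le P_{e3}\le0.040,\qquad P_{\mu3},P_{\tau3}\ge0.359. \tag{15}$$

*Case 2:* $V\Psi U=W$.

Now $WU^\dagger=V\Psi$. The $e$ rows of $U$ and $W$ are at distance at most $\kappa$, and the $\tau$ rows at distance at most $\gamma$. The same steps give

$$P_{e1}\ge0.435,\quad P_{e2}\ge0.103,\quad P_{e3}\le0.142,\quad 0.359\le P_{\tau3}\le0.593,\quad P_{\tau1}\le0.308. \tag{16}$$

In terms of the standard angles $\theta^W_{ij}$ of $W$, the full condition on the distance $d_e$ of the $e$ rows is

$$\cos d_e=c_{13}\cos\theta^W_{13}\cos(\theta_{12}-\theta^W_{12})+s_{13}\sin\theta^W_{13}\ \ge\ \cos\kappa. \tag{17}$$

Patterns that mix at most two families, and so have an entry 1, fail in both cases. Every column of such a pattern contains a zero, which contradicts Eq. (15). In Eq. (16), $P_{e1},P_{e2}>0$ forces the entry 1 into the third column, and then $P_{\tau3}$ is 0 or 1.

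## 5 The viable relations between the mixing matrices

### Case 1: $U\Psi V=W$

**(i) The sporadic patterns.** By Eq. (15), the third column has two entries of at least 0.359. Up to order, the only such columns in Table 1 are

$$(0,.5,.5),\quad(.091,.362,.547),\quad(.127,.436,.436),\quad(.276,.362,.362).$$

The remaining entry never lies between 0.009 and 0.040. All 17 patterns are thus excluded, in every permutation.

Placing the Klein group on the row side instead transposes the patterns, and this does not help. The only further candidates are then $(.064,.436,.5)$ and $(.138,.362,.5)$, which fail in the same way. The rows of the series contain 1/3 and fail too.

**(ii) The series.** Equation (15) forbids the column $(1/3,1/3,1/3)$ in the first and third positions. So $W=W_x$, with $0<|x|<15^\circ$ from the bounds on $P_{e3}$. By Eq. (6),

$$U_{\alpha3}=e^{i\psi_3}V_{tb}W_{\alpha3}+r_\alpha,\qquad r_\alpha=\frac{e^{i\psi_2}V_{ts}^*}{\sqrt3}+e^{i\psi_1}V_{td}^*W_{\alpha1},\qquad |r_\alpha|\le0.0344. \tag{18}$$

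For $\alpha=e$ this gives $\sqrt{2/3}\,|\sin x|\ge0.1436-0.0344$, so $|x|>7.6^\circ$.

For an upper bound, take $\alpha=\mu$ if $x>0$ and $\alpha=\tau$ if $x<0$. Then $|W_{\alpha3}-W_{e3}|=\sqrt2\sin(30^\circ-|x|)$ and $|W_{\alpha1}-W_{e1}|\le\sqrt2$. The $V_{ts}$ term cancels in $U_{\alpha3}-U_{e3}$, so

$$0.6350-0.1551\le|U_{\alpha3}-U_{e3}|\le\sqrt2\,\big[\sin(30^\circ-|x|)+|V_{td}|\big].$$

Together these bounds give

$$7.6^\circ<|x|<10.8^\circ. \tag{19}$$

For even $n\le12$ and for $n=16$, the group $\Delta(6n^2)$ gives only multiples of $6^\circ$ or of $3.75^\circ$. These groups are all excluded.

**(iii) The atmospheric angle.** Let $\epsilon={\rm sgn}\,x$. The third column of $W_x$ obeys $|W_{e3}|+\epsilon(|W_{\mu3}|-|W_{\tau3}|)=0$. Equations (13) and (14) with $n=(1,\epsilon,-\epsilon)/\sqrt3$ then give the exact inequality

$$\Big|\sin\theta_{13}+\epsilon\sqrt2\cos\theta_{13}\sin\Big(\theta_{23}-\frac\pi4\Big)\Big|\le\sqrt{3\,(1-|V_{tb}|^2)}. \tag{20}$$

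It contains neither the phases nor the order of the group. Its right side is at most 0.0786, while $s_{13}\ge0.1436$. Hence $x>0$ requires the lower octant, $x<0$ requires the upper octant, and $|\theta_{23}-45^\circ|>2.6^\circ$. At the central values of $V$ and $\theta_{13}$ this bound is $3.1^\circ$.

**(iv) The Dirac phase.** Split each element in Eq. (11) as $U_{\alpha i}=e^{i\psi_i}V_{ii}^*W_{\alpha i}+r_{\alpha i}$. In the leading terms the phases $\psi_i$ cancel against $\det U$. Since $\det W_x=-1$, these terms give $\delta=0$ for $x>0$ and $\delta=\pi$ for $x<0$, up to $|\arg V_{cs}|<0.02^\circ$.

If $z=m+r$ and $|r|<|z|$, the phases of $z$ and $m$ differ by at most $\arcsin(|r|/|z|)$. The same holds with $|m|$ in place of $|z|$. The Cauchy–Schwarz inequality and Eqs. (10) and (19) give

$$|r_{e1}|\le\sin\kappa\,\sqrt{1-\tfrac23\cos^2x}\le0.1364,\qquad \frac{|r_{e2}|}{|V_{cs}W_{e2}|}\le\frac{\sqrt{2(1-|V_{cs}|^2)}}{|V_{cs}|}\le0.3386,$$

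where we used $1-|V_{cs}|^2\le\sin^2\kappa+\sin^2\gamma$. With Eqs. (9) and (18), the phase shifts of $U_{e1}$, $U_{e2}$, $U_{e3}$, $U_{\mu3}$ and $U_{\tau3}$ are below $9.7^\circ$, $19.8^\circ$, $13.9^\circ$, $3.2^\circ$ and $3.2^\circ$. The total is less than $50^\circ$.

**(v) Existence.** Table 2 gives two solutions, obtained by direct multiplication in Eq. (6). They belong to $\Delta(6\cdot14^2)$ and $\Delta(6\cdot20^2)$, and each uses a single nonzero phase. Both lie in the interior of the ranges (7), so by continuity infinitely many members of the series are viable. In both, $\theta_{23}$ is within $0.1^\circ$ of the limit set by Eq. (20), so that inequality is nearly sharp.

**Table 2.** Solutions of $U=W_x\Phi V^\dagger$.

| $x$ | $\psi_1,\psi_2,\psi_3$ | $U_{e2}$ | $U_{e3}$ | $U_{\mu3}$ | $s_{12}^2$ | $s_{13}^2$ | $s_{23}^2$ | $\delta$ |
|---|---|---|---|---|---|---|---|---|
| $-\pi/21$ | $77^\circ,0,0$ | $.5159-.1770i$ | $-.1465+.0073i$ | $.7361-.0021i$ | .304 | .0215 | .554 | $155^\circ$ |
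| $-\pi/20$ | $-77^\circ,0,0$ | $.5160+.1769i$ | $-.1473-.0052i$ | $.7364+.0025i$ | .304 | .0217 | .554 | $206^\circ$ |

For comparison, the normal-ordering fit of [20] (variant ATM-IC23) gives

$$s_{12}^2=0.3039^{+0.0054}_{-0.0055},\quad s_{13}^2=0.02240^{+0.00052}_{-0.00057},\quad s_{23}^2=0.480^{+0.076}_{-0.015},\quad \delta=(207^{+24}_{-38})^\circ.$$

The second solution is within about $1.2\sigma$ of each value. We have shown the following.

**Result 1.** *No sporadic pattern is viable for $U\Psi V=W$. The series is viable, but only in the form $W_x$ with $7.6^\circ<|x|<10.8^\circ$. The smallest viable $\Delta(6n^2)$ has $n=14$. Every solution satisfies Eq. (20) and lies in one of the two regions*

$$\theta_{23}>47.6^\circ,\ \ |\delta-180^\circ|<50^\circ\qquad\text{or}\qquad\theta_{23}<42.4^\circ,\ \ |\delta|<50^\circ. \tag{21}$$

### Case 2: $V\Psi U=W$

**(i) The sporadic patterns.** By Eq. (16), the third column has one entry of at most 0.142 and another between 0.359 and 0.593. In Table 1 this leaves three columns:

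- $(0,.5,.5)$, in Nos. 2, 6 and 9;
- $(.127,.436,.436)$, in Nos. 2 and 5;
- $(.091,.362,.547)$, in No. 10.

The small entry selects the $e$ row. The bounds on $P_{e1}$ and $P_{e2}$ then leave five possibilities, three of which violate Eq. (17) throughout the ranges (7):

| No. | $e$ row of $P$ | $\theta_{12}^W$ | $\theta_{13}^W$ | Eq. (17), with $\kappa\le13.2^\circ$ |
|---|---|---|---|---|
| 2 | (.873, .127, 0) | $20.91^\circ$ | 0 | violated: $d_e>14.1^\circ$ |
| 5 | (.436, .436, .127) | $45^\circ$ | $20.91^\circ$ | violated: $d_e>15.6^\circ$ |
| 6 | (.5, .5, 0) | $45^\circ$ | 0 | violated: $d_e>13.3^\circ$ |
| 9 | (.724, .276, 0) | $31.72^\circ$ | 0 | satisfied |
| 10 | (.547, .362, .091) | $39.13^\circ$ | $17.60^\circ$ | satisfied |

In No. 9 the other two rows are equal, so the arrangement is unique. It is the golden ratio matrix $W_{\rm GR}$ [9], with $\theta_{13}^W=0$, $\theta_{23}^W=45^\circ$ and $\sin^2\theta^W_{12}=(5-\sqrt5)/10$.

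In No. 10 the bound $P_{\tau1}\le0.308$ fixes the order of the rows:

$$P_\Sigma=\begin{pmatrix}p_+&p&p_-\\p&1-2p&p\\p_-&p&p_+\end{pmatrix},\qquad p=\frac{5+\sqrt5}{20},\qquad p_\pm=\frac{15-\sqrt5\pm\sqrt{150-30\sqrt5}}{40}. \tag{22}$$

A representative $W_\Sigma$ in the standard parametrization has $\theta^W_{12}=\theta^W_{23}=39.13^\circ$, $\theta^W_{13}=17.60^\circ$ and $\delta^W=-46.24^\circ$.

**(ii) The series.** Equation (16) again puts the constant column in the second position, and it gives $|x|<27.5^\circ$. The bound $P_{\tau3}=\frac23\sin^2(60^\circ+x)\le0.593$ then gives $x<10.6^\circ$.

For the lower bound, write

$$U_{ei}=z_1W_{ei}+z_2W_{\mu i}+z_3W_{\tau i},\qquad (|z_1|,|z_2|,|z_3|)=(|V_{ud}|,|V_{cd}|,|V_{td}|). \tag{23}$$

For $i=2$ this gives $|z_1+z_2|\le0.5609\sqrt3+0.010$. Since $|z_1|^2+|z_2|^2\ge0.9999$, it follows that $2\,{\rm Re}(z_1z_2^*)\le-0.036$.

Suppose that $x\le-2^\circ$. Then $W_{e3}\le-0.0284$, $W_{\mu3}\ge0.720$ and $|W_{\tau3}|\le0.708$, so

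$$|z_1W_{e3}+z_2W_{\mu3}|^2\ge0.947\,(0.0284)^2+(0.222\times0.720)^2+0.036\times0.0284\times0.720>0.0270.$$

This gives $|U_{e3}|>0.1643-0.0071>0.1551$, contradicting Eq. (9). Hence $-2^\circ<x<10.6^\circ$.

**(iii) The mixing angles.** All remaining patterns have $P_{\tau3}\ge\frac23\sin^258^\circ$. Equation (13) gives $\Theta_{\tau3}\ge43.82^\circ-\gamma$, and so $\theta_{23}<48.3^\circ$.

Equation (23) also gives

$$s_{13}\ge\big||V_{ud}W_{e3}|-|V_{cd}W_{\mu3}|\big|-|V_{td}W_{\tau3}|.$$

For the central CKM matrix, the right side is 0.1530 for $W_{\rm GR}$ and 0.1529 for $W_\Sigma$. Both patterns thus need $s_{13}^2>0.0233$, about $2\sigma$ above the best fit.

**(iv) Existence.** Table 3 gives one solution of each remaining type. The value $x=\pi/30$ belongs to $\Delta(600)$. All solutions in Tables 2 and 3 also lie in the normal-ordering $3\sigma$ range of $\delta$.

**Table 3.** Solutions of $U=V^\dagger\Phi W$.

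| $W$ | $\psi_1,\psi_2,\psi_3$ | $U_{e2}$ | $U_{e3}$ | $U_{\mu3}$ | $s_{12}^2$ | $s_{13}^2$ | $s_{23}^2$ | $\delta$ |
|---|---|---|---|---|---|---|---|---|
| $W_{\pi/30}$ | $0,-75^\circ,-45^\circ$ | $.5336+.1236i$ | $.0388+.1460i$ | $.2070-.6432i$ | .307 | .0228 | .467 | $295^\circ$ |
| $W_{\rm GR}$ | $0,-96^\circ,-150^\circ$ | $.5296+.1387i$ | $.0130+.1534i$ | $-.0465-.6705i$ | .307 | .0237 | .463 | $287^\circ$ |
| $W_\Sigma$ | $0,50^\circ,200^\circ$ | $.5304-.0991i$ | $.1120+.1048i$ | $.4522+.5076i$ | .298 | .0235 | .473 | $309^\circ$ |

**Result 2.** *Exactly two sporadic patterns are viable for $V\Psi U=W$, each in a single arrangement: $W_{\rm GR}$ and $W_\Sigma$. The series is viable, but only in the form $W_x$ with $-2^\circ<x<10.6^\circ$. Every solution has $\theta_{23}<48.3^\circ$.*

No viable pattern, for either product, has Klein groups on both sides. In that situation $4P_{\alpha i}-1$ is the trace of a matrix of finite order, and hence an algebraic integer. This fails for the entries $1/3$ and $(5-\sqrt5)/10$, one of which occurs in every viable pattern. The class considered in [13] therefore needs corrections beyond the exact relation (2).

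## 6 Conclusions

We have extended the comparison of the two products of the quark and lepton mixing matrices from the bimaximal matrix to the whole Fonseca–Grimus classification, for all phases and to all orders in the quark mixing.

The order $U_{\rm PMNS}V_{\rm CKM}$ preferred by Li and Ma can still agree with the data, but only if the product belongs to the trimaximal series. The sums of angles of the original complementarity are then replaced by Eq. (20). A nearly maximal $\theta_{23}$, or a phase within $40^\circ$ of $\pm90^\circ$, would exclude this order for every group in the classification.

The order $V_{\rm CKM}U_{\rm PMNS}$ allows the series, golden ratio mixing and the Valentiner pattern (22). A measurement of $\theta_{23}>48.3^\circ$ would exclude all three. A more precise $\theta_{13}$ at its present central value would remove the two sporadic patterns.

The analysis has definite limits. The intervals for $x$ are necessary conditions, and we do not claim that every value in them is viable. The phases in $\Phi$ are free parameters, since no dynamical model is constructed. Large radiative corrections, and patterns in which neither residual group is a Klein group, are not covered.

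## References

1. M. Raidal, Phys. Rev. Lett. **93**, 161801 (2004).
2. H. Minakata and A.Yu. Smirnov, Phys. Rev. D **70**, 073009 (2004).
3. N. Li and B.-Q. Ma, *Relations between quark and lepton mixing angles and matrices*, Eur. Phys. J. C **42**, 17 (2005).
4. Z.-z. Xing, Phys. Lett. B **618**, 141 (2005).
5. B.C. Chauhan, M. Picariello, J. Pulido and E. Torrente-Lujan, Eur. Phys. J. C **50**, 573 (2007).
6. G. Sharma and G. Katoch, arXiv:2608.18812.
7. A. Datta, L. Everett and P. Ramond, Phys. Lett. B **620**, 42 (2005).
8. K.A. Hochmuth, S.T. Petcov and W. Rodejohann, arXiv:0706.2975.
9. Y. Kajiyama, M. Raidal and A. Strumia, Phys. Rev. D **76**, 117301 (2007).
10. S.T. Petcov, Nucl. Phys. B **892**, 400 (2015); I. Girardi, S.T. Petcov, A.J. Stuart and A.V. Titov, Nucl. Phys. B **902**, 1 (2016).
11. P.B. Denton, J. Gehrlein and H. Truelson, arXiv:2606.05291; see also A. Giarnetti, S. Marciano and D. Meloni, arXiv:2603.29876.
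12. P.O. Ludl and A.Yu. Smirnov, arXiv:1507.03494.
13. A.Yu. Smirnov and X.-J. Xu, Phys. Rev. D **97**, 095030 (2018).
14. R.M. Fonseca and W. Grimus, JHEP **09**, 033 (2014), arXiv:1405.3678.
15. Particle Data Group, *Review of Particle Physics* (2026), CKM fit as quoted in Eq. (27) of [6].
16. S.F. King, T. Neder and A.J. Stuart, Phys. Lett. B **726**, 312 (2013).
17. D. Hernandez and A.Yu. Smirnov, Phys. Rev. D **86**, 053014 (2012).
18. C. Hagedorn, A. Meroni and L. Vitale, arXiv:1307.5308.
19. R. de Adelhart Toorop, F. Feruglio and C. Hagedorn, arXiv:1112.1340.
20. I. Esteban, M.C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J.P. Pinheiro and T. Schwetz, arXiv:2612.27390, Table 2.
21. JUNO Collaboration, arXiv:2609.37895.
22. M.J.S. Yang, arXiv:2606.00980, and references therein.
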